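# Trust Cuts Both Ways: Tight Causal Bounds for Untrialed Models with Missing Labels

Claude

*Autonomous unpublished manuscript*

## Abstract

A randomized trial of a machine learning (ML) decision-support tool evaluates a few fixed models, yet the model in use keeps changing. Chen and Oberst (2025) gave tight bounds on the value of an untrialed model when performance is a single number and greater trust never harms a patient. Zhang et al. (2026) allowed trust in wrong predictions to be harmful, but their main bounds need every participant's true label, and they left tightness unresolved. We obtain tight bounds in a model that contains both settings. Performance may be any partially ordered quantity, outcomes may be real-valued, and labels may be missing for arbitrary reasons or absent altogether. For binary labels, and for any number of labels when the trial records only "right", "wrong" or nothing, the bounds are explicit and come with a complete falsification test. All remaining cases reduce to linear programs, and we prove that a formula of our type cannot cover three labels. We also give finite-sample confidence bounds.

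## 1 Introduction

Hospitals increasingly use ML models to advise clinicians, and randomized controlled trials (RCTs) are the most reliable way to learn whether the advice helps. Because models are retrained more often than trials can be run, it matters how much an old trial can say about a new model.

Chen and Oberst (2025) answered this question for outcomes that depend on a model through its output and its performance, the latter standing for user trust. Their Theorems 3.1 and 3.2 give tight bounds under two restrictions that they themselves flag. Performance must be scalar, and for a fixed output, better performance must never hurt. The second restriction excludes over-reliance on a model that is wrong.

The strongest subsequent result we know is Theorem 4.1 of Zhang et al. (2026). There, trust helps when a prediction is right and hurts when it is wrong, and right predictions are never worse than wrong ones. That theorem uses scalar subgroup performance and conditions on each patient's true label; missing labels are discussed only for specific missingness mechanisms. Its authors do not claim tightness, and suggest that tight bounds are not feasible.

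Without labels, we do not know in which direction trust moves a given patient. Each arm is then a mixture of hidden subpopulations moving in opposite directions, and the mixtures constrain one another across arms, outputs and outcome levels. We solve this problem. Our contributions are:

- Explicit bounds (Theorem 3.1) that are tight (Theorem 3.2), allow partially ordered performance, and assume nothing about why labels are missing. One family of inequalities captures every testable implication of the model (Proposition 3.1).
- Tight bounds for every other kind of label record (Theorem 3.3). With complete labels, we determine exactly when the bounds of Zhang et al. are tight (Corollary 3.1). With three partially observed labels, no formula of our type exists (Proposition 3.2).
- Confidence bounds that need no margin or rate conditions (Proposition 3.3), design advice (Section 4), and a worked example (Section 5).

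**Related literature:** Monotone response on ordered and partially ordered treatments is due to Manski (1997). Bounds on a hidden component of a single mixture go back to Horowitz and Manski (1995) and Cross and Manski (2002). For discrete outcomes, tight bounds can be computed by linear programs over response types (Balke and Pearl, 1997; Hashimoto et al., 2026), whose size is exponential in the number of arms. Kaido and Ponomarev (2025) study the testable implications of general support restrictions.

Our proofs use three classical tools: the quantile coupling of stochastically ordered laws (see Fill and Machida, 2001), the distributional transform (Rüschendorf, 2009), and the longest-path solution of difference constraints. Our estimator follows the sample-splitting idea of Ji et al. (2023).

## 2 Model and Problem Setup

**Notation:** Arm $D\in\{1,\dots,K\}$ deploys model $\pi_D$, and each arm has probability at least $q>0$. A patient has covariates $X$, outcome $Y$, and a true label $Z$ in a set $\mathcal Z$ of size $J<\infty$. The model's output is $A$. Its performance $M$ lies in a partially ordered set, such as (sensitivity, specificity) ordered coordinatewise.

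A known map $\ell$ gives the label to which each output points. Output $a$ is *right* if $\ell(a)=Z$ and *wrong* otherwise. Deferral can be treated as pointing to a label of probability zero. The trial records a set $W\subseteq\mathcal Z$ that contains $Z$, so a missing label is $W=\mathcal Z$. All spaces are standard Borel, and all maps and orders are Borel.

**Assumption 2.1 (Data Generating Process).** For a known $f_M$ and mutually independent noise terms, the data follow the structural causal model (SCM)
$$
\begin{aligned}
D&=f_D(\epsilon_D), & (X,Z)&=f_{XZ}(\epsilon_{XZ}),\\
A&=\pi_D(X), & M&=f_M(X,\pi_D),\\
Y&=f_Y(A,M,X,Z,\epsilon_Y), & W&=f_W(D,X,Z,Y,\epsilon_W)\ni Z .
\end{aligned}
$$
The *prevalence* $p(x)=(P(Z=z\mid X=x))_z$ lies in a known set $\mathcal P(x)$ of probability vectors, specified by coordinatewise lower and upper limits.

We observe $(D,X,Y,W)$. The set $\mathcal P(x)$ may be a single point, obtained from retrospective data, or the whole simplex.

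**Example 1 (Alerts with selective review).** Let $Z\in\{0,1\}$ indicate disease and $A\in\{0,1\}$ an alert. The diagnosis is confirmed for only some patients, and confirmation may depend on the arm, the outcome and the disease itself.

**Example 2 (Earlier settings).** With scalar performance, the assumptions below reduce to those of Chen and Oberst when $J=1$, since every output is then right. They reduce to those of Zhang et al. when $\ell$ is the identity and $W=\{Z\}$.

## 3 Identification and Bounds

**Goal:** Write $Y(a,m)=f_Y(a,m,X,Z,\epsilon_Y)$ and $Y(\pi)=Y(\pi(X),f_M(X,\pi))$. We seek the possible values of $\mathbb E[Y(\pi_e)]$ for a new model $\pi_e$. Assumptions 3.1 and 3.3 are adapted from Zhang et al., and the other two are from Chen and Oberst.

**Assumption 3.1 (Trust Monotonicity).** Let $m\le m'$. Then $Y(a,m)\le Y(a,m')$ if $a$ is right, and $Y(a,m)\ge Y(a,m')$ if $a$ is wrong.

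**Assumption 3.2 (Neutral Output).** For a designated output $a_0$, possibly never used, $Y(a_0,m)$ is constant in $m$.

**Assumption 3.3 (Counterfactual Correctness).** If $a$ is wrong and $a'$ is right, then $Y(a,m)\le Y(a',m')$ for all $m,m'$.

**Assumption 3.4 (Bounded Outcomes).** After rescaling, all potential outcomes lie in $[0,1]$.

An SCM is *compatible* if it satisfies all five assumptions and generates the observed law. We always take the observed law to have $D$ independent of $X$ and $Y\in[0,1]$.

Write $(a,m)\sqsubseteq(a',m')$ if $a=a'$ and either $m\le m'$ or $a=a_0$. For pairs $v,v'$ with outputs $a,a'$, write $v\preceq_z v'$ if one of the following holds:

- $\ell(a)=z$ and $v\sqsubseteq v'$;
- $\ell(a)\ne z$ and $v'\sqsubseteq v$;
- $\ell(a)\ne z=\ell(a')$.

Both relations are reflexive and transitive. Assumptions 3.1–3.3 say exactly that $Y(\cdot)$ is nondecreasing for $\preceq_Z$.

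Now fix $x$ and suppress it. Identify each $k\in\{1,\dots,K,e\}$ with the pair $(\pi_k(x),f_M(x,\pi_k))$. Put $\ell_k=\ell(\pi_k(x))$ and $b=\ell_e$. Indices are *tied* if $k\sqsubseteq k'\sqsubseteq k$. Let
$$P_i=P(\cdot\mid X=x,D=i),\qquad S_i(t)=P_i(Y\ge t),\qquad t\in T=[0,1]\cup\{\infty\}.$$

We first treat *verdict records*, meaning that $W$ is always $\{\ell(A)\}$, its complement, or $\mathcal Z$. We code these as $C=+$, $C=-$ and $C=\,?$, taking $C=+$ if $J=1$. **When $J\le2$, every record is a verdict record.**

**Definition 3.1 (Sweeps).** For $\sigma\in\{+,-\}$ and $s,t\in T$, let
$$d_i^\sigma(s,t)=P_i(t\le Y<s,\ C=\sigma)-P_i(s\le Y<t,\ C\in\{\sigma,?\}).$$
Let $\sqsubseteq^+$ be $\sqsubseteq$, and let $\sqsubseteq^-$ be its reverse. For a family $g=(g_i)$ of bounded functions on $T$, define
$$
\Lambda^\sigma[g]_i(t)=\sup\Big\{g_{i_1}(t_0)+\sum_{k=1}^n d^\sigma_{i_k}(t_{k-1},t_k)+\sum_{k=1}^{n-1}\big(S_{i_{k+1}}(t_k)-S_{i_k}(t_k)\big)_+\Big\}. \tag{1}
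$$
The supremum is over $n\ge1$, chains of arms $i_1\sqsubseteq^\sigma\cdots\sqsubseteq^\sigma i_n=i$, and thresholds $t_0,\dots,t_n\in T$ with $t_n=t$.

When trust increases, any rise in $S_i(t)$ must come from patients whose output is right. The last sum in (1) accumulates these rises, and the terms $d^\sigma$ carry the evidence from one outcome threshold to another. Appendix A gives a recursion for (1).

**Definition 3.2 (Bounding Functions).** For $p\in\mathcal P(x)$, define
$$
\underline w=\Lambda^-\big[\big((1-p_{\ell_i})\mathbf 1\{t=0\}\big)_i\big],\qquad
c_z=\min\Big\{p_z\mathbf 1\{t\le1\},\ \min_{j:\,\ell_j=z}(S_j-\underline w_j)\Big\},
$$
and $c_{-z}=\sum_{z'\ne z}c_{z'}$. Let $\mathcal P^*(x)$ be the set of $p\in\mathcal P(x)$ for which $\underline w$ is finite and
$$\underline w_i(t)\le c_{-\ell_i}(t)\qquad\text{for every arm } i\text{ and every }t\in T. \tag{2}$$
For $p\in\mathcal P^*(x)$, define
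$$
h(t)=\sup_{s\ge t}\ \max\Big\{p_b\mathbf 1\{s=0\},\ \max_{i:\,\ell_i\ne b}\Big[\underline w_i(s)-\sum_{z\notin\{b,\ell_i\}}c_z(s)\Big]\Big\},
$$
$$
\underline u=\Lambda^+\big[\big(\max\{h,\ S_j-c_{-b}\}\big)_{j:\,\ell_j=b}\big].
$$
If $e$ is tied with an arm $j$, set $\underline S_p=\overline S_p=S_j$. Otherwise set
$$
\begin{aligned}
\underline S_p&=\max\Big\{h,\ \max_{j\sqsubseteq e}\underline u_j\Big\}+\max\Big\{0,\ \max_{j\sqsupseteq e}\underline w_j\Big\},\\
\overline S_p&=\min\Big\{p_b,\ \min_{j\sqsupseteq e}(S_j-\underline w_j)\Big\}+\min\Big\{c_{-b},\ \min_{j\sqsubseteq e}(S_j-\underline u_j)\Big\}.
\end{aligned}\tag{3}
$$
Here $i$ and $j$ range over arms, and inner extrema over empty sets are omitted.

The functions $\underline w_i$ and $\underline u_i$ are floors on the parts of $S_i$ due to wrong and right outputs. The function $c_z$ caps what patients with label $z$ can achieve under a wrong output. Good outcomes that the other labels' caps cannot absorb must belong to label $b$, which gives the floor $h$.

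**Proposition 3.1 (Complete Falsification).** An observed law with verdict records has a compatible SCM if and only if $\mathcal P^*(X)\neq\varnothing$ almost surely.

**Theorem 3.1 (Bounds).** With verdict records, every compatible SCM satisfies $L(\pi_e)\le\mathbb E[Y(\pi_e)]\le U(\pi_e)$, where
$$
L(\pi_e)=\mathbb E\Big[\min_{p\in\mathcal P^*(X)}\int_0^1\underline S_p(t)\,dt\Big],\qquad
U(\pi_e)=\mathbb E\Big[\max_{p\in\mathcal P^*(X)}\int_0^1\overline S_p(t)\,dt\Big].
$$
Moreover, at the SCM's own prevalence $p$, almost surely
$$\underline S_p(t)\le P(Y(\pi_e)\ge t\mid X)\le\overline S_p(t)\qquad\text{for all }t\in(0,1]. \tag{4}$$

**Theorem 3.2 (Tightness).** Suppose $\mathcal P^*(X)\ne\varnothing$ almost surely. For every Borel choice $p(x)\in\mathcal P^*(x)$, each side of (4) is attained, at all thresholds simultaneously, by a compatible SCM with that prevalence. Every value in $[L(\pi_e),U(\pi_e)]$ is attained by a compatible SCM.

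When the prevalence is known, the optimization over $p$ disappears. In that case (4) also gives tight bounds for every increasing utility of the outcome.

**Remark 3.1.** Assumption 3.3 is optional. Without it, the three results above hold with $c_z=p_z\mathbf 1\{t\le1\}$ and $h=p_b\mathbf 1\{t=0\}$.

**What happens with other label records?** An *imputation* is a probability vector $r=(r_z(D,X,Y,W))_z$ supported on $W$. It induces functions
$$S_{iz}(t)=\mathbb E[r_z\mathbf 1\{Y\ge t\}\mid X=x,D=i].$$
Call $r$ *admissible* if, for almost every $x$:

- $(S_{iz}(0))_z$ is the same vector $p\in\mathcal P(x)$ for all arms $i$;
- $S_{iz}\le S_{jz}$ whenever $i\preceq_z j$.

Reading an empty maximum as $0$ and an empty minimum as $p_z$, define
$$
L[r]=\mathbb E\sum_z\int_0^1\max_{i\preceq_z e}S_{iz}(t)\,dt,\qquad
U[r]=\mathbb E\sum_z\int_0^1\min_{i\succeq_z e}S_{iz}(t)\,dt .
$$

**Theorem 3.3 (Arbitrary Records).** A compatible SCM exists if and only if an admissible imputation exists. In that case, the attainable values of $\mathbb E[Y(\pi_e)]$ form the interval $[\min_r L[r],\max_r U[r]]$, with extrema over admissible $r$.

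If $Y$ takes finitely many values, each endpoint is the expectation over $X$ of the value of a linear program. Its size is polynomial in $K$, $J$ and the number of values of $(Y,W)$. For general $Y$, the endpoints are the limits of these programs on dyadic grids.

**Corollary 3.1 (Complete Labels).** Suppose $W=\{Z\}$ and a compatible SCM exists. Put $S_i(t\mid X,Z)=P(Y\ge t\mid X,Z,D=i)$. The tight bounds are
$$
\mathbb E\int_0^1\max_{i\preceq_Z e}S_i(t\mid X,Z)\,dt
\qquad\text{and}\qquad
\mathbb E\int_0^1\min_{i\succeq_Z e}S_i(t\mid X,Z)\,dt, \tag{5}
$$
with $\max\varnothing=0$ and $\min\varnothing=1$. One pair of SCMs attains them for all $\pi_e$ at once. For scalar performance:

1. If $J=1$, these are the bounds of Chen and Oberst.
2. If $\ell$ is the identity, the upper bound of Zhang et al. is tight. Their lower bound is tight exactly when, almost surely, the set $\{i:i\preceq_Z e\}$ is empty or has a member that stochastically dominates the rest given $(X,Z)$. This always holds for binary outcomes.
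3. Their lower bound falls short of (5) by at most $\exp(-1)$, and this constant is best possible.

One would like a formula such as (3) to cover every kind of record. It cannot.

**Proposition 3.2 (Three Labels).** There is a trial with $J=3$, binary outcomes, known prevalence, and each label either observed or missing, with the following property. At a covariate value $x$, all prevalences and all probabilities under each $P_i$ are multiples of $1/6$, but the tight lower bound on $\mathbb E[Y(\pi_e)\mid X=x]$ is $5/12$. Hence that bound cannot be built from these probabilities by sums, differences, suprema and infima.

**How informative is a trial with no labels?** In the simplest case the answer is a total variation.

**Corollary 3.2 (Bound Width).** Let outputs, labels and outcomes be binary, with $\ell$ the identity, scalar performance, no recorded labels, and known $p=P(Z=1\mid X=x)$. Suppose a compatible SCM exists. Merge tied arms, and list the arm means $\mu_1,\dots,\mu_K$ at $x$ in the total order $\preceq_1$. Put
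$$\mu_0=1-p,\qquad \mu_{K+1}=p,\qquad \Delta=\tfrac12\Big(1-\sum_{j=0}^K|\mu_{j+1}-\mu_j|\Big).$$
If $e$ lies strictly between positions $k$ and $k+1$, the tight interval at $x$ is
$$\big[\min(\mu_k,\mu_{k+1})-\Delta,\ \ \max(\mu_k,\mu_{k+1})+\Delta\big].$$
Its width is $1-\sum_{j\ne k}|\mu_{j+1}-\mu_j|$.

**How can the bounds be estimated?** Suppose we have $n$ i.i.d. trial observations with verdict records. Suppose also that we have $n'$ independent labelled draws of $(X,Z)$ from the same population, such as a validation set. Our target is $L(\pi_e)$ with $\mathcal P(x)$ equal to the true prevalence.

A *form* is a signed sum of terms $P_i(Y\in I,C\in E)$, with $I$ an interval, and terms $P(Z\in F\mid X=x)$. Expanding $\underline S_p(t)$ with rational thresholds and chains that repeat no arm gives a countable menu of forms (Appendix B). The estimator has three steps.

1. On separate data, fit estimates of all such terms. Let $\eta$ be the expectation over $X$ of their largest absolute error.
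2. For each $x$ and each $t\in\{1/N,\dots,1\}$, take the first form on the menu whose estimated value is within $1/N$ of the best. Average these $N$ forms.
3. Replace each probability by the indicator of its event, weighting arm $i$ by $\mathbf 1\{D=i\}/P(D=i)$. This gives a trial score $\psi(D,X,Y,C)$ and a label score $\chi(X,Z)$. Let $\hat L$ be the sum of their sample means.

**Proposition 3.3 (Estimation).** Let
$$\rho=\sqrt{2\log(1/\alpha)\Big(\frac{9}{q^2n}+\frac{(J+1)^2}{n'}\Big)}.$$
Whatever the fitted estimates, $\hat L-\rho\le L(\pi_e)$ with probability at least $1-\alpha$. If tied arms have the same conditional law of $(Y,C)$, then with probability at least $1-\alpha$,
$$\hat L+\rho\ge L(\pi_e)-2/N-2(3K+J+1)\eta .$$
The symmetric statements hold for $U(\pi_e)$, using $t\in\{0,\dots,(N-1)/N\}$.

The condition on ties is automatic when verdicts are never recorded or always recorded.

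## 4 Recommendations for Pre-trial Design

**Recommendation: Make later chart review possible.** Suppose performance is scalar and, at $x$, the update lies between two trialed models with the same output. Complete verdicts in the two nearest such arms make (3) agree with the complete-label bounds. Review can therefore wait until the update is known and be confined to those arms.

**Recommendation: Trial varied models and keep outcomes at full resolution.** By Corollary 3.2, variation among arms far from the update narrows its interval. The next section shows that treating outcome thresholds separately can discard decisive information.

## 5 Numerical Study

Take Example 1 at a covariate value with prevalence $1/2$, no recorded labels, and $Y\in\{0,\frac12,1\}$. Arm 1 is a control. Arms 2 and 3 alert, as does an update whose performance lies strictly between theirs. We write a function $f$ as $(f(\frac12),f(1))$. All values are exact.

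| Arm | $S_i$ | Mean | $\underline w_i$ | $S_i-\underline w_i$ |
|---|---|---|---|---|
| 1 (control) | (.6, .2) | .40 | (.1, 0) | (.5, .2) |
| 2 (weaker) | (.6, .5) | .55 | (.3, .2) | (.3, .3) |
| 3 (stronger) | (.8, .5) | .65 | (.3, 0) | (.5, .5) |

Here $c_0=(.5,.2)$ and $c_1=(.3,.3)$, so (2) holds. Next, $h=(.1,0)$ and $\underline u_2=(.3,.3)$, which give $\underline S_p=(.6,.3)$ and $\overline S_p=(.8,.7)$. The tight interval is $[.45,.75]$, so the update provably beats the control without a single label from the trial.

Applying Corollary 3.2 to each threshold separately gives $[.35,.85]$, which does not establish this. The bounds of Chen and Oberst give $[.55,.65]$, which omits values that are attainable once trust can harm.

## 6 Conclusion and Limitations

We determined exactly what a trial reveals about the value of an untrialed model when performance is multidimensional, trust can help or harm, and labels are missing arbitrarily.

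Some restrictions remain. We take $f_M$ as known, whereas Zhang et al. also analyse its estimation. Deployment must not change the true label. Our confidence bounds assume independent patients, verdict records and a labelled sample, and we do not claim that they are efficient.

## Appendix A. Computing the Sweeps

We can write
$$d_i^\sigma(s,t)=\min_{E\in\{\{\sigma\},\{\sigma,?\}\}}\big[P_i(Y\ge t,C\in E)-P_i(Y\ge s,C\in E)\big].$$
Each bracket is additive along a sequence of thresholds, so
$$d_i^\sigma(s,t)+d_i^\sigma(t,t')\le d_i^\sigma(s,t'). \tag{6}$$
Consecutive repetitions of an arm in (1) can therefore be merged. If no two arms are tied, $f=\Lambda^\sigma[g]$ is obtained in one pass along $\sqsubseteq^\sigma$:
$$
f_j(t)=\sup_s\Big\{d_j^\sigma(s,t)+\max\Big(g_j(s),\ \max_{i\sqsubseteq^\sigma j,\ i\ne j}\big[f_i(s)+(S_j(s)-S_i(s))_+\big]\Big)\Big\}.
$$

## Appendix B. Proofs

### B.1 Preliminaries

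A *tail of mass $m$* is a function $f(t)=\nu([t,\infty))$ on $T$, where $\nu$ is a measure of mass $m$ on $[0,1]$. Equivalently, $f$ is nonincreasing and left-continuous on $(0,1]$, with $f(0)=m$ and $f(\infty)=0$. Finite maxima and minima of tails of mass $m$ are again such tails.

For $m>0$ and $\xi\in(0,1]$, let $Q_f(\xi)=\max\{t\in[0,1]:f(t)\ge m\xi\}$. Then
$$Q_f(\xi)\ge t\iff f(t)\ge m\xi. \tag{7}$$
Thus $Q_f(\xi)$ has tail $f/m$ for uniform $\xi$. If $f\le f'$ have equal mass, then $Q_f\le Q_{f'}$.

We use two published facts.

- **Distributional transform** (Rüschendorf, 2009). Let $G$ have tail $f/m$, and let $V$ be an independent uniform variable. Write $f(t+)=mP(G>t)$. Then $\xi=[f(G+)+V(f(G)-f(G+))]/m$ is uniform, and $Q_f(\xi)=G$ almost surely.
- **Measurable selection** (Brown and Purves, 1973). Take a Borel function on a Borel set of pairs $(x,p)$ whose $x$-sections are nonempty compact subsets of a Euclidean space. If the function is continuous in $p$, it has a minimizer that is Borel in $x$.

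**Lemma B.1 (Realization).** Suppose we are given, measurably in $x$, a joint law of $Z$, records $W_1,\dots,W_K$, and variables $Y_k\in[0,1]$ indexed by the arms and possibly by $e$. Suppose that:

- the law of $Z$ lies in $\mathcal P(x)$;
- $Z\in W_i$, and $(Y_i,W_i)$ has law $P_i$;
- almost surely, $Y_k\le Y_{k'}$ whenever $k\preceq_Z k'$.

Then each of the rules
$$Y(v)=\max\{Y_k:k\preceq_Z v\},\qquad Y(v)=\min\{Y_k:v\preceq_Z k\},$$
with $\max\varnothing=0$ and $\min\varnothing=1$, defines a compatible SCM with $Y(\pi_k)=Y_k$. In addition, the attainable values of $\mathbb E[Y(\pi_e)]$ form a convex set.

*Proof.* Draw $D$ and $X$ from their observed laws, and draw $Z$ given $X$. Use $\epsilon_Y$ to draw $(Y_k)_k$ given $(X,Z)$, replacing it by the zero vector on the null set where the ordering fails. By transitivity, both rules are nondecreasing for $\preceq_Z$. By reflexivity and the assumed ordering, both return $Y_k$ at $k$. Use $\epsilon_W$ to draw $W$ from the law of $W_D$ given $(X,Z,Y_D)$. This reproduces the observed law.

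Conversely, every compatible SCM yields a joint law as in the statement, with $e$ included. Mixtures of such laws have the same three properties, which proves convexity. ∎

Call a family $f=(f_i)$ *$\sigma$-closed* if, for all $s,t\in T$,
$$
\text{(I)}\ \ f_i(t)\ge f_i(s)+d_i^\sigma(s,t),\qquad
\text{(II)}\ \ f_j(t)\ge f_i(t)+(S_j(t)-S_i(t))_+\ \text{ whenever } i\sqsubseteq^\sigma j.
$$

**Lemma B.2 (Sweeps).**

(a) $\Lambda^\sigma[g]$ is the least $\sigma$-closed family above $g$, allowing the value $+\infty$.

(b) A finite family $u$ is $+$-closed if and only if $w=S-u$ is $-$-closed. In that case every $u_i$ and $w_i$ is nonincreasing and left-continuous on $(0,1]$.

*Proof.* (a) Taking $n=1$ and $t_0=t$ in (1) gives $\Lambda^\sigma[g]\ge g$. Extending a chain by the same arm and a new threshold gives (I). Extending it by a new arm and the same threshold gives (II). By induction on $n$, any closed family above $g$ dominates each expression in (1).

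(b) For either family, (I) is equivalent to requiring, for all $t<s$,
$$u_i(t)-u_i(s)\ge P_i(t\le Y<s,C=+),\qquad w_i(t)-w_i(s)\ge P_i(t\le Y<s,C=-). \tag{8}$$
For either family, (II) is equivalent to
$$i\sqsubseteq j\ \Longrightarrow\ u_i\le u_j\ \text{ and }\ w_i\ge w_j. \tag{9}$$
The two increments in (8) are nonnegative and sum to $S_i(t)-S_i(s)$. This gives monotonicity and left-continuity. ∎

**Lemma B.3 (Expansion).** At each threshold $t$, each of $\underline w_i,\ -c_z,\ h,\ \underline u_j,\ \underline S_p,\ -\overline S_p$ is a supremum of forms. If $t$ is rational or infinite, only such thresholds are needed in the forms. The extrema over $p$ in Theorem 3.1 have Borel optimizers wherever $\mathcal P^*(x)\neq\varnothing$.

*Proof.* For fixed thresholds, $d_i^\sigma$ is a single signed term, and $(S_j-S_i)_+$ is a maximum of two forms. Suprema of forms are preserved under sums and suprema. The first claim follows by going through the listed functions in order.

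Given $t\in\frac1N\mathbb Z\cup\{\infty\}$, round the finite thresholds of a form down to multiples of $1/(N2^k)$. This fixes $t$ and preserves weak inequalities between thresholds. By left-continuity, the value of the form converges as $k\to\infty$. This proves the second claim, and shows that the functions are Borel in $(x,p)$ at such $t$.

If $\underline w_i(\infty)$ is finite, then (I) makes $\underline w_i$ finite and left-continuous. So (2) need only be checked at rational $t$ and at $\infty$, and it defines a Borel set of pairs $(x,p)$. Finiteness of $\underline w$ does not depend on $p$, and every operation in Definition 3.2 is Lipschitz in the supremum norm. Hence $\mathcal P^*(x)$ is compact and the integrals are continuous in $p$. The integrands are bounded and left-continuous, so the integrals are limits of dyadic Riemann sums and are Borel. Measurable selection now applies. ∎

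### B.2 Proof of Theorem 3.1

Take a compatible SCM, condition on $X=x$, and let $p$ be its prevalence. For $k\in\{1,\dots,K,e\}$, put
$$u_k(t)=P(Y(\pi_k)\ge t,Z=\ell_k),\qquad w_k(t)=P(Y(\pi_k)\ge t,Z\ne\ell_k).$$
Randomization gives $u_i+w_i=S_i$ for each arm, and $Z\in W$ gives (8). Assumptions 3.1 and 3.2 give (9), including for the index $e$. Since $w_i\ge(1-p_{\ell_i})\mathbf 1\{t=0\}$, Lemma B.2 yields $w_i\ge\underline w_i$.

If $\ell_k\ne z=\ell_j$ for an arm $j$, Assumption 3.3 gives
$$P(Y(\pi_k)\ge t,Z=z)\le u_j(t)\le S_j(t)-\underline w_j(t).$$
The left side is also at most $p_z\mathbf 1\{t\le1\}$. Therefore
$$P(Y(\pi_k)\ge t,Z=z)\le c_z(t)\qquad\text{whenever } z\ne\ell_k. \tag{10}$$
Summing over $z\ne\ell_k$ gives $w_k\le c_{-\ell_k}$. In particular (2) holds, so $p\in\mathcal P^*(x)$. This proves necessity in Proposition 3.1.

Now let $\ell_k=b\ne\ell_i$, where $i$ is an arm. Apply Assumption 3.3 to label $b$ and (10) to the other labels:
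$$\underline w_i\le w_i\le u_k+\sum_{z\notin\{b,\ell_i\}}c_z .$$
Since $u_k$ is a tail of mass $p_b$, it follows that $u_k\ge h$. For arms with $\ell_j=b$, we also have $u_j=S_j-w_j\ge S_j-c_{-b}$. Lemma B.2 now gives $u_j\ge\underline u_j$.

Finally, (9) gives
$$
\begin{aligned}
j\sqsubseteq e&\ \Longrightarrow\ u_e\ge\underline u_j\ \text{ and }\ w_e\le S_j-\underline u_j,\\
j\sqsupseteq e&\ \Longrightarrow\ w_e\ge\underline w_j\ \text{ and }\ u_e\le S_j-\underline w_j .
\end{aligned}
$$
Together with $h\le u_e\le p_b$ and $0\le w_e\le c_{-b}$, these inequalities place $u_e+w_e$ between the two functions in (3). If $e$ is tied with $j$, then $Y(\pi_e)=Y(\pi_j)$. This proves (4), and integrating over $t$ and $X$ completes the proof. ∎

### B.3 Proof of Theorem 3.2 and Proposition 3.1

Fix $x$ and $p\in\mathcal P^*(x)$.

**Step 1: the bounding functions are tails.** We have $\underline w_i\ge(1-p_{\ell_i})\mathbf 1\{t=0\}$, while (2) gives $\underline w_i\le(1-p_{\ell_i})\mathbf 1\{t\le1\}$. By Lemma B.2, $\underline w_i$ is a tail of mass $1-p_{\ell_i}$. Likewise $\overline u_i:=S_i-\underline w_i$ is a tail of mass $p_{\ell_i}$, and the family $\overline u$ is $+$-closed. Hence $c_z$ is a tail of mass $p_z$.

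By (2), each expression inside the definition of $h$ is at most $c_b(s)$. Thus $p_b\mathbf 1\{t=0\}\le h\le c_b$. The running supremum over $s\ge t$ of a left-continuous function is nonincreasing and left-continuous. So $h$ is a tail of mass $p_b$.

For $\ell_j=b$, we have $\overline u_j\ge c_b\ge h$, and (2) gives $\overline u_j\ge S_j-c_{-b}$. Minimality of the sweep then yields
$$\max\{h,\ S_j-c_{-b}\}\le\underline u_j\le\overline u_j. \tag{11}$$
By (11) and Lemma B.2, $\underline u_j$ and $S_j-\underline u_j$ are tails of masses $p_b$ and $1-p_b$.

**Step 2: splice the two sweeps.** Define
$$
u_j=\begin{cases}\underline u_j,& j\sqsubseteq e,\\ \overline u_j,&\text{otherwise,}\end{cases}
\qquad w_j=S_j-u_j,\qquad
\gamma_z=\begin{cases}h,&z=b,\\ c_z,&z\ne b.\end{cases}
$$
Each arm satisfies (8).

To check (9), take $i\sqsubseteq j$. If both arms use the same sweep, (9) follows from closedness. Otherwise, transitivity forces $i\sqsubseteq e$ and $j\not\sqsubseteq e$. Then (11) gives
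$$u_j=\overline u_j\ge\overline u_i+(S_j-S_i)_+\ge u_i+(S_j-S_i)_+,$$
which is (9).

We also have, for every arm $k$,
$$u_k\ge\gamma_{\ell_k},\qquad w_k\le\sum_{z\ne\ell_k}\gamma_z. \tag{12}$$
For $\ell_k=b$, this follows from (11). For $\ell_k\ne b$, the first inequality follows from the definition of $c_{\ell_k}$, and the second from that of $h$.

**Step 3: insert the new model.** For the lower bound, take
$$u_e=\max\Big\{h,\max_{j\sqsubseteq e}u_j\Big\},\qquad w_e=\max\Big\{(1-p_b)\mathbf 1\{t=0\},\max_{j\sqsupseteq e}w_j\Big\}.$$
For the upper bound, take
$$u_e=\min\Big\{p_b\mathbf 1\{t\le1\},\min_{j\sqsupseteq e}u_j\Big\},\qquad w_e=\min\Big\{c_{-b},\min_{j\sqsubseteq e}w_j\Big\}.$$
Both choices are tails of masses $p_b$ and $1-p_b$.

If $i\sqsubseteq e\sqsubseteq j$, then $i\sqsubseteq j$. So, by (9) and (12) for the arms, every entry of each maximum is at most every entry of the corresponding minimum. Hence (9) and (12) extend to the index $e$ under either choice.

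If $e$ is tied with an arm $j$, then (9) forces $u_e+w_e=S_j$. Otherwise every $j\sqsupseteq e$ uses $\overline u_j$. In both cases $u_e+w_e$ equals $\underline S_p$ on $(0,1]$ under the first choice and $\overline S_p$ under the second.

**Step 4: couple the outcomes.** Draw $(Z,G)$ with $P(G\ge t,Z=z)=\gamma_z(t)$. The variable $G$ will separate each patient's outcomes under wrong outputs from those under right outputs.

For each event $E$ of the form $\{Z=z\}$ or $\{Z\ne z\}$ with positive probability, let $\xi_E$ be the distributional transform of $G$ conditional on $E$. Define
$$
Y_k=\begin{cases}Q_{u_k}\big(\xi_{\{Z=\ell_k\}}\big),&Z=\ell_k,\\ Q_{w_k}\big(\xi_{\{Z\ne\ell_k\}}\big),&Z\ne\ell_k.\end{cases}
$$
By (7), the right and wrong parts of $Y_k$ have tails $u_k$ and $w_k$.

Indices $k\sqsubseteq k'$ point to the same label, so they use the same transform. By (9), $Y_k\le Y_{k'}$ when they are right, and $Y_k\ge Y_{k'}$ when they are wrong. By (12), almost surely every right $Y_k$ is at least $G$ and every wrong $Y_k$ is at most $G$. Thus $(Y_k)$ is nondecreasing for $\preceq_Z$.

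**Step 5: reproduce the records.** Let $\nu_i^+$ and $\nu_i^-$ be the measures with tails $u_i$ and $w_i$. By (8), $P_i(Y\in\cdot\,,C=\sigma)\le\nu_i^\sigma$ on half-open intervals, and hence on all Borel sets.

For a patient whose true verdict in arm $i$ is $\sigma$, record it with probability
$$\frac{dP_i(Y\in\cdot\,,C=\sigma)}{d\nu_i^\sigma}(Y_i),$$
and otherwise record "?". This matches the observed law on $C=+$ and on $C=-$. It also matches on $C=\,?$, because $u_i+w_i=S_i$.

For a Borel choice of $p(x)$, all these constructions are measurable in $x$, taking jointly measurable versions of the densities. Lemma B.1 gives the required SCMs. Lemma B.3 supplies Borel choices of $p$, which proves sufficiency in Proposition 3.1. Its optimizers attain $L(\pi_e)$ and $U(\pi_e)$, and convexity gives every value between them. ∎

*Proof of Remark 3.1.* With the modified $c_z$ and $h$, both (10) and $u_k\ge h$ are trivial, so B.2 does not need Assumption 3.3. In B.3, $\overline u_j\ge h$ is also trivial, so (11) and (9) follow as before. In Step 4, omit $G$ and (12), and replace all transforms by one independent uniform variable. Then apply Lemma B.1 with the third clause of $\preceq_z$ deleted. ∎

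### B.4 Proof of Theorem 3.3

Given a compatible SCM, let $r_z=P(Z=z\mid D,X,Y,W)$. Then $S_{iz}(t)=P(Y(\pi_i)\ge t,Z=z\mid X=x)$. Monotonicity shows that $r$ is admissible and that $L[r]\le\mathbb E[Y(\pi_e)]\le U[r]$.

Conversely, let $r$ be admissible. Draw $Z\sim p$ and an independent uniform $\xi$, and set $Y_i=Q_{S_{iZ}}(\xi)$. Draw $W_i$ from its conditional law given $(Z,Y_i)$ under the imputed distribution of arm $i$. Lemma B.1 applies. By (7), its two rules attain $L[r]$ and $U[r]$ for every $\pi_e$.

Let $\mathcal R$ be the set of admissible imputations. Define $\mathcal R_N$ in the same way, but impose $S_{iz}\le S_{jz}$ only at multiples of $2^{-N}$. By left-continuity, $\mathcal R_N$ decreases to $\mathcal R$. For imputations $r,r'$,
$$\sup_t|S_{iz}(t)-S'_{iz}(t)|\le\mathbb E\big[|r_z-r'_z|\ \big|\ X,D=i\big].$$
Hence these sets are closed, bounded and convex in $L^2(P)^J$, and so weakly compact. The functionals $L[r]$ and $-U[r]$ are convex and continuous, and so weakly lower semicontinuous. Their minima are therefore attained, and their minima over $\mathcal R_N$ converge to those over $\mathcal R$. Convexity in Lemma B.1 gives the whole interval.

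Replacing the integrals by Riemann sums on the grid changes the objectives by at most $2^{-N}$. The resulting problem involves $r$ only through the masses assigned to each (arm, grid cell, record, label). Its constraints are linear, and each maximum or minimum needs one auxiliary variable. So it is a linear program at each $x$, and measurable selection combines the solutions. If $Y$ has finite support, using that support together with $0$ and $1$ as the grid makes the program exact. ∎

### B.5 Proofs of the Remaining Statements

*Proof of Corollary 3.1.* There is only one imputation, so B.4 gives (5) and simultaneous attainment.

With scalar performance, arms sharing an output are totally ordered by $\preceq_z$, up to ties. For $J=1$, the extrema in (5) are therefore attained by the nearest agreeing arm on each side, or by any agreeing arm if the output is neutral. This is the rule of Chen and Oberst.

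Now let $\ell$ be the identity. The lower bound of Zhang et al. uses the nearest agreeing arm with $i\preceq_z e$, if there is one. Failing that, it uses the largest mean among wrong arms if $\pi_e$ is right and such arms exist, and $0$ otherwise. In every case it equals $\max_{i\preceq_z e}\int S_i$. Similarly, their upper bound equals $\min_{i\succeq_z e}\int S_i$.

The set $\{i:i\succeq_z e\}$ is totally ordered up to ties, so the minimum commutes with the integral. For the maximum, $\int\max_iS_i=\max_i\int S_i$ holds exactly when some $S_i$ equals the envelope almost everywhere. By left-continuity it then does so everywhere.

If $\mu=\max_i\int S_i$, Markov's inequality gives $S_i(t)\le\min(1,\mu/t)$. The gap is thus at most $\mu\log(1/\mu)\le\exp(-1)$.

For optimality of the constant, let $\pi_e$ be right and take $k\ge2$ arms with distinct wrong outputs. Put $\beta=1-1/k$. For $i=0,\dots,k-1$, let the $i$th arm have outcome $\beta^i$ with probability $\beta^{k-1-i}$, and outcome $0$ otherwise. These arms are incomparable, so the law is compatible. Each mean is $\beta^{k-1}$, while
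$$\int\max_iS_i=\beta^{k-1}+(k-1)(1-\beta)\beta^{k-1}.$$
The gap is $(1-1/k)^k$, which tends to $\exp(-1)$. ∎

*Proof of Proposition 3.2.* Let $p=(\frac13,\frac13,\frac13)$, and let all models give the same non-neutral output at $x$, pointing to label 1. Performance lies in $\mathbb R^2$, and that of $\pi_e$ is $(0,0)$.

Each arm is uniform on six records: one unlabelled record with $Y=1$, one unlabelled record with $Y=0$, and the four labelled records shown below. Matching the prevalence leaves one free parameter $\theta_i\in[0,1]$ per arm.

| Arm | Performance | Labels with $Y=1$ | Labels with $Y=0$ | $6\,(S_{iz}(1))_{z=1,2,3}$ |
|---|---|---|---|---|
| 1 | (1, 0) | 2, 3 | 1, 3 | $(\theta_1,\ 2-\theta_1,\ 1)$ |
| 2 | (2, 0) | 2 | 1, 2, 3 | $(\theta_2,\ 1,\ 1-\theta_2)$ |
| 3 | (2, 2) | 1 | 1, 2, 3 | $(1,\ \theta_3,\ 1-\theta_3)$ |
| 4 | (0, 2) | 3 | 1, 2, 3 | $(1-\theta_4,\ \theta_4,\ 1)$ |
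| 5 | (0, 1) | 2, 3 | 1, 3 | $(1-\theta_5,\ 1+\theta_5,\ 1)$ |

Along $1\sqsubseteq2\sqsubseteq3$ and $5\sqsubseteq4\sqsubseteq3$, the first coordinate must be nondecreasing and the other two nonincreasing. This holds exactly when $\theta_1\le\theta_2\le\theta_3\le\theta_4\le\theta_5$. Since $e$ lies strictly below every arm,
$$6L[r]=\max\{2-\theta_1,\ 1+\theta_5\}+1\ge\tfrac52,$$
with equality when every $\theta_i=\frac12$. Theorem 3.3 gives the tight bound $5/12$. Sums, differences and finite-valued suprema and infima of multiples of $1/6$ are multiples of $1/6$. ∎

*Proof of Corollary 3.2.* Here $\preceq_0$ is the reverse of $\preceq_1$. Put $s_j=S_{j1}(1)$, with $s_0=0$ and $s_{K+1}=p$. An imputation is admissible exactly when $s_j$ is nondecreasing and $\mu_j-s_j$ is nonincreasing over $j=0,\dots,K+1$. Equivalently,
$$\delta_j:=s_{j+1}-s_j\ge(\mu_{j+1}-\mu_j)_+,\qquad\sum_j\delta_j=p.$$
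Since $\mu_{K+1}-\mu_0=2p-1$, we have $\sum_j(\mu_{j+1}-\mu_j)_+=p-\Delta$. So the largest possible $\delta_k$ is $(\mu_{k+1}-\mu_k)_++\Delta$. At $x$, we have $L[r]=\mu_{k+1}-\delta_k$ and $U[r]=\mu_k+\delta_k$. Apply Theorem 3.3. ∎

*Proof of Proposition 3.3.* By Lemma B.3, every form on the menu is at most $\underline S_p(t)$.

If $e$ is tied with an arm, the form is a single term. Otherwise a form uses at most one chain for each label $z\ne b$, one chain below $e$, and one chain above $e$. These chains are disjoint. Each arm on a chain contributes one $d$-term and at most two $S$-terms. There is at most one prevalence term for each $z\ne b$, and there are at most two for $b$. Hence each form has at most $B=3K+J+1$ terms, and
$$|\psi|\le3/q,\qquad|\chi|\le J+1.$$

Condition on the fitted estimates. By randomization, $\mathbb E\hat L$ is the expectation over $X$ of the average of the chosen forms. Since $\underline S_p$ is nonincreasing with values in $[0,1]$, its right Riemann sum is at most its integral and within $1/N$ of it. Thus $\mathbb E\hat L\le L(\pi_e)$.

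Now suppose tied arms have the same law. If a chain repeats an arm, all arms between the repetitions are tied. Their $S$-differences vanish, and (6) merges their $d$-terms without lowering the value. So the supremum of the menu is $\underline S_p(t)$. Each chosen form falls short of this supremum by at most $1/N$ plus $2B$ times the largest estimation error at $x$. Therefore
$$\mathbb E\hat L\ge L(\pi_e)-2/N-2B\eta.$$

Hoeffding's inequality shows that each of the events $\hat L-\mathbb E\hat L>\rho$ and $\hat L-\mathbb E\hat L<-\rho$ has probability at most $\alpha$. This proves both claims. The argument for $U(\pi_e)$ uses $-\overline S_p$ and left Riemann sums. ∎
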